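# Integrability and chaos in Stokes–anti-Stokes stimulated Raman scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable models of transient stimulated Raman scattering (SRS) are determined for any finite number of Stokes and anti-Stokes waves with a common group velocity. The couplings, phase mismatches, Stark shifts, saturation and damping are arbitrary. A single higher conservation law forces an explicit algebraic condition, and this condition yields a Zakharov–Shabat–Ablowitz–Kaup–Newell–Segur (ZS–AKNS) representation. For the undamped Stokes–pump–anti-Stokes system we prove that every model violating the condition has chaotic travelling waves.

## 1. Introduction

A pump $E_p$, its sidebands $E_s,E_a$ and the material excitation $Q$ of a Raman medium are governed, in the simplest approximation, by

$$
\begin{aligned}
&\partial_\zeta E_s=\bar QE_p,\qquad \partial_\zeta E_p=\beta\bar QE_a-QE_s,\qquad \partial_\zeta E_a=-\beta QE_p,\\
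&\partial_\tau Q+gQ=\bar E_sE_p+\beta\bar E_pE_a .
\end{aligned}\tag{1}
$$

Here $\zeta$ is distance, $\tau$ is retarded time, $g\ge0$ is the damping and $\beta\ge0$ is the relative anti-Stokes coupling.

For $\beta=g=0$ a ZS–AKNS representation was found by Chu and Scott [1]. Kaup [2] and Steudel [3] included the Stark shift and the change of populations in this two-wave model. Distributions of phase mismatch were treated in [4], and the physical boundary value problem was solved by Fokas and Menyuk [5].

With the anti-Stokes wave present, solitary waves were found by Ackerhalt and Milonni [6]. Gerdjikov and Kostov [7] showed that (1) has a ZS–AKNS representation in bilinear variables when $\beta=1$, $g=0$, and conjectured the integrability of an $N$-component version. An integrable variant with unequal group velocities is the $so(5)$ four-wave system [8]. All these results give sufficient conditions. To our knowledge it was not known whether other couplings are integrable, or what happens when they are not.

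We answer these questions for the general model

$$
\begin{aligned}
&\partial_\zeta E=i\mathcal LE,\qquad \partial_\tau q+gq=-i\langle\partial\mathcal L/\partial\bar q\rangle,\\
&\mathcal L=\Delta+rA+\bar rA^\dagger+w\Gamma,\qquad w=|q|^2,\qquad r=q\sqrt{1-\eta w}.
\end{aligned}\tag{2}
$$

The vector $E\in\mathbb C^n$ contains all the optical envelopes, and $\langle X\rangle=E^\dagger XE$. The matrix $A\neq0$ contains the Raman couplings. The Hermitian matrices $\Delta$ and $\Gamma$ describe linear propagation and the Stark effect. The variable $r$ is the coherence of the medium, $w$ is its excited population, and the real number $\eta$ measures saturation. We assume only that a scattering event changes the Raman order by one. That is, there is a Hermitian matrix $\mathcal N$ with

$$[\mathcal N,A]=A,\qquad[\mathcal N,\Delta]=[\mathcal N,\Gamma]=0 .$$

For three waves, $E=(E_s,E_p,E_a)^T$, we have $\mathcal N=\mathrm{diag}(1,0,-1)$ and

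$$
A=\begin{pmatrix}0&1&0\\0&0&\beta\\0&0&0\end{pmatrix},\qquad \Delta=d_0+d_1\mathcal N+\delta\Pi,\qquad \Gamma=c_0+c_1\mathcal N+\chi\Pi,\tag{3}
$$

where $\Pi=\mathrm{diag}(0,1,0)$. Thus $\delta$ is the Stokes–anti-Stokes phase mismatch and $\chi$ is its Stark counterpart. System (1) is the case $\Delta=\Gamma=0$, $\eta=0$, $q=-i\bar Q$. We shall see that the three-wave model is integrable exactly when

$$
g=0\quad\text{and either}\quad\beta=0\quad\text{or}\quad\beta=1,\ \delta=\chi=0.\tag{4}
$$

In Section 2 we construct a ZS–AKNS representation of (2) under an algebraic condition, extending the bilinear variables of [7].

In Section 3 we prove that every undamped three-wave model outside (4) has Smale horseshoes among its travelling waves.

In Section 4 we prove, for any number of waves, that the algebraic condition is necessary for even one higher conservation law. This decides the integrability of finite Raman cascades and of the $N$-component system of [7].

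## 2. ZS–AKNS representation and conservation laws

### 2.1. ZS–AKNS representation

We write $\partial=-i\partial_\zeta$ and $\|X\|^2=\operatorname{tr}X^\dagger X$. Sort the transitions by their wave number differences:

$$A=\sum_\mu A_\mu,\qquad[\Delta,A_\mu]=\mu A_\mu,\qquad A_\mu\ne0,\qquad H_\mu=[A_\mu,A_\mu^\dagger].$$

The algebraic condition is

$$
\begin{gathered}
g=0,\qquad[\Gamma,\Delta]=0,\qquad[A_\mu,A_\nu]=[A_\mu,A_\nu^\dagger]=0\quad(\mu\ne\nu),\\
[\Gamma,A_\mu]=\gamma(\mu)A_\mu,\qquad[H_\mu,A_\mu]=\kappa(\mu)A_\mu,
\end{gathered}\tag{5}
$$

where, for some real constants $\gamma_0,\kappa_0$,

$$
\gamma(\lambda)=\gamma_0-2\eta\lambda,\qquad\kappa(\lambda)=\kappa_0-2\gamma_0\lambda+2\eta\lambda^2.\tag{6}
$$

Since $\operatorname{tr}\mathcal NH_\mu=\|A_\mu\|^2\neq0$, we have $\kappa(\mu)=\|H_\mu\|^2/\|A_\mu\|^2>0$. So the $A_\mu$ are raising operators of mutually commuting $su(2)$ algebras.

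For three waves (5) is the same as (4). The case $\beta=0$ is clear. If $\beta\delta\ne0$, the two entries of $A$ give two different $A_\mu$, which do not commute. If $\beta\neq0$ and $\delta=0$, the last two relations in (5) mean $\chi=0$ and $2-\beta^2=2\beta^2-1$.

Assume (5) and introduce

$$J_\mu=\langle A_\mu\rangle,\quad S_\mu=\langle H_\mu\rangle,\quad G=\langle\Gamma\rangle,\quad X_\mu=rJ_\mu-\bar r\bar J_\mu,\quad\ell(\lambda)=\lambda+\gamma(\lambda)w .$$

We have $\partial\langle X\rangle=\langle[X,\mathcal L]\rangle$. The bracket $\{a,b\}=a_qb_{\bar q}-a_{\bar q}b_q$ satisfies $\{r,\bar r\}=1-2\eta w$ and $\{r,w\}=r$. Hence (2) gives the closed system

$$
\begin{gathered}
\partial J_\mu=-\ell(\mu)J_\mu+\bar rS_\mu,\qquad\partial S_\mu=\kappa(\mu)X_\mu,\qquad\partial G=\sum\gamma(\mu)X_\mu,\\
ir_\tau=(1-2\eta w)\sum\bar J_\mu+rG,\qquad iw_\tau=-\sum X_\mu .
\end{gathered}\tag{7}
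$$

**Theorem 1.** *Under condition (5), system (7) is the compatibility condition $iL_\tau=\partial M-[L,M]$ of the linear problems $\partial F=LF$, $iF_\tau=MF$, where*

$$
L=\begin{pmatrix}\frac12\ell(\lambda)&r\\ \frac12\kappa(\lambda)\bar r&-\frac12\ell(\lambda)\end{pmatrix},\qquad
M=\frac G2\sigma_3-\sum_\mu\frac1{\lambda-\mu}\begin{pmatrix}\frac12S_\mu&\bar J_\mu\\ \frac12\kappa(\lambda)J_\mu&-\frac12S_\mu\end{pmatrix}.\tag{8}
$$

*Proof.* The upper right entry and the diagonal of the compatibility condition are

$$
ir_\tau=rG+\sum_\mu\frac{\ell(\lambda)\bar J_\mu-\partial\bar J_\mu-rS_\mu}{\lambda-\mu},\qquad
i\gamma(\lambda)w_\tau=\partial G+\sum_\mu\frac{\kappa(\lambda)X_\mu-\partial S_\mu}{\lambda-\mu}.
$$

For real $\lambda$ the lower left entry is a multiple of the conjugate of the first equation. The residues at $\lambda=\mu$ are the first two equations of (7). What remains gives the other three, because by (6)

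$$\frac{\ell(\lambda)-\ell(\mu)}{\lambda-\mu}=1-2\eta w,\qquad\frac{\kappa(\lambda)-\kappa(\mu)}{\lambda-\mu}=-\gamma(\lambda)-\gamma(\mu).\qquad\blacksquare$$

The envelopes are recovered from the same $2\times2$ problem. Let $\pi_\mu$ be the representation that sends $\sigma_+,\sigma_-,\sigma_3$ to $A_\mu$, $2A_\mu^\dagger/\kappa(\mu)$, $2H_\mu/\kappa(\mu)$. Then $\mathcal L=\Delta_0+w\Gamma_0+\sum\pi_\mu(L(\mu))$, where the constant matrices $\Delta_0,\Gamma_0$ commute with each other and with all $\pi_\mu$. If $\Psi$ solves $\partial\Psi=L\Psi$ with $\Psi=1$ at $\zeta=0$, then

$$E(\zeta,\tau)=\exp\Big(i\zeta\Delta_0+i\Gamma_0\int_0^\zeta w\,d\zeta'\Big)\prod_\mu\pi_\mu\big(\Psi(\zeta,\tau,\mu)\big)\,E(0,\tau).$$

### 2.2. Conservation laws

A *conserved density* will mean a real function $h$ of $\tau$, $q$, $\bar q$ and finitely many $\zeta$-derivatives of $q,\bar q$, with the following properties:

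- it is analytic near $q\equiv0$ and vanishes there;
- it is unchanged by constant phase rotations of $q$;
- $h_\tau=f_\zeta$ by virtue of (2), with $f$ real and analytic near zero in the same variables and in $E,\bar E$.

Total $\zeta$-derivatives are identified with zero. The quadratic part of $h$ is then $\bar q\,p(\partial)q$ for a real polynomial $p$, and $\deg p$ is the *order* of $h$. Every model (2) has the elementary densities

$$e^{2g\tau}|q|^2,\qquad e^{2g\tau}\operatorname{Im}\bar qq_\zeta,\tag{9}$$

which express the Manley–Rowe relation and translation invariance.

Under (5) there is a density of every order, by the usual Riccati expansion. Put $F_2/F_1=\kappa(\lambda)y/2$. Then

$$\partial y=\bar r-\ell y-\tfrac12\kappa ry^2 .$$

This has a formal solution $y=\sum_{j\ge1}y_j\lambda^{-j}$ with $y_1=\bar r/(1-\eta w)$. Indeed $ry_1=w$, so that $\ell+\kappa ry=\lambda+O(1)$, and the recursion reads $y_{j+1}=-\partial y_j+$ terms of degree at least three.

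The residual $\mathcal R$ of the Riccati equation in $\tau$ satisfies $\partial\mathcal R=-(\ell+\kappa ry)\mathcal R$ by compatibility. Its leading coefficient must vanish, so $\mathcal R=0$. It follows that

$$i\partial_\tau(\ell+\kappa ry)=\partial(2M_{11}+\kappa M_{12}y).$$

Since $w$ is conserved and $\kappa\not\equiv0$, each

$$h_j=\operatorname{Re}(ry_{j+1}),\qquad j=0,1,2,\dots,\tag{10}$$

is a conserved density, with $p(k)=k^j$.

## 3. Solitary and chaotic travelling waves

### 3.1. The reduced system

In this section we consider the three-wave model (3) with $g=0$. We look for solutions

$$e^{id_0\zeta+i\phi\mathcal N}E(\xi),\quad e^{i\phi}q(\xi),\qquad\phi=d_1\zeta+\Omega_0\tau,\quad\xi=\zeta-\tau .$$

The profiles obey $E'=i\,\partial\mathcal H/\partial\bar E$, $q'=i\,\partial\mathcal H/\partial\bar q$, with

$$
\mathcal H=2\operatorname{Re}\big[r(\bar E_sE_p+\beta\bar E_pE_a)\big]+\delta|E_p|^2+\Omega w-c_1w^2+\chi w|E_p|^2 .\tag{11}
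$$

Here $\Omega=\Omega_0+c_0I_1+c_1I_2$, and

$$I_1=|E|^2,\qquad I_2=|E_s|^2-|E_a|^2+w$$

are first integrals generating phase rotations. Fixing $I_1,I_2$ and dividing by these rotations gives the *reduced system*, which has two degrees of freedom. In it $\Omega$ is a constant that we may choose freely.

**Theorem 2.** *Let $g=0$. If (4) holds, system (11) is Liouville integrable for every $\Omega_0$. If (4) fails, there is a nonempty open set of frequencies $\Omega_0$ with the following properties.*

1. *For suitable values of $I_1,I_2,\mathcal H$, a return map of the reduced system has a horseshoe, that is, a compact hyperbolic set on which it is conjugate to the full shift on two symbols.*
2. *Every real analytic first integral of (11) invariant under the phase rotations is functionally dependent on $\mathcal H,I_1,I_2$.*

Under (4) a fourth commuting integral is $|E_a|^2$ for $\beta=0$ and $\langle\mathcal N\rangle^2+2|\langle A\rangle|^2$ for $\beta=1$. For the rest we use the following result.

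**Devaney's theorem** [9]. *Let an analytic Hamiltonian system with two degrees of freedom have a saddle-focus, that is, an equilibrium with eigenvalues $\pm a\pm ib$, $ab\neq0$. Suppose its stable and unstable manifolds meet along a homoclinic orbit, transversally within the energy level. Then the return map on a section of this orbit in the energy level has a horseshoe.*

A horseshoe persists under small changes of $\Omega_0,I_1,I_2,\mathcal H$. An analytic integral is constant on a connected section carrying a horseshoe [10, Ch. III]. Such an integral therefore depends only on $\mathcal H,I_1,I_2$ on an open set, and property 2 follows by analytic continuation. So it suffices to find one transverse homoclinic orbit to a saddle-focus whenever (4) fails. From now on $\beta>0$.

Fix $e_s,e_a>0$ and take $I_1=e_s^2+e_a^2$, $I_2=e_s^2-e_a^2$. Near $E_p=q=0$ the phase rotations make $E_s$ and $E_a$ positive, and then

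$$E_s^2=e_s^2-\tfrac12(|E_p|^2+w),\qquad E_a^2=e_a^2-\tfrac12(|E_p|^2-w).\tag{12}$$

The variables $E_p=x_1+iy_1$, $q=x_2+iy_2$ form a canonical chart, with $x'=-\frac12\mathcal H_y$ and $y'=\frac12\mathcal H_x$. The points $\pm(x,y)$ represent the same reduced state. In this chart $\mathcal H$ is even in $x$ and even in $y$. Its quadratic part is $x^TB_+x+y^TB_-y$, where

$$B_\pm=\begin{pmatrix}\delta&\pm b_\pm\\ \pm b_\pm&\Omega\end{pmatrix},\qquad b_\pm=e_s\pm\beta e_a .$$

The linearized equation is $y''=-Ty$ with $T=B_+B_-$, and

$$\operatorname{tr}T=\delta^2+\Omega^2-2b_+b_-,\qquad\det T=(\delta\Omega-b_+^2)(\delta\Omega-b_-^2).\tag{13}$$

### 3.2. Phase-matched waves

Let $\delta=0$, so that $\beta\ne1$ or $\chi\neq0$. Replace $E,q,\xi,\Omega$ by $\varepsilon E,\varepsilon q,\xi/\varepsilon,\varepsilon^2\hat\Omega$. The Hamiltonian becomes $\mathcal H_0+\varepsilon\mathcal H_1+O(\varepsilon^2)$, with

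$$\mathcal H_0=2\operatorname{Re}\,q\langle A\rangle,\qquad\mathcal H_1=\hat\Omega w-c_1w^2+\chi w|E_p|^2 .$$

In the new variables take $e_s=\cos\theta$, $e_a=\sin\theta$, with $\theta>0$ small, so that $m=b_+b_->0$. By (13), the eigenvalues $z$ at the origin of the chart solve

$$z^4+(\varepsilon^2\hat\Omega^2-2m)z^2+m^2=0 .$$

The origin is hyperbolic for $\varepsilon=0$, and it is a saddle-focus for $0<\varepsilon^2\hat\Omega^2<4m$.

For $\varepsilon=0$ we use solitary waves of constant phase, of the kind considered in [6, 7]:

$$q=-iu',\qquad E=e^{u(A-A^\dagger)}(\cos\theta,\,0,\,e^{i\psi}\sin\theta)^T,\qquad u\in\mathbb R .$$

Along this curve $\langle A-A^\dagger\rangle=0$. The equations reduce to $u''=-\frac12\,d\langle\mathcal N\rangle/du$, and on our level $u'^2=\cos2\theta-\langle\mathcal N\rangle$.

Put $\rho^2=1+\beta^2$ and $v=\rho u$. The combination $\beta E_s+E_a$ is constant, while the pair $\big((E_s-\beta E_a)/\rho,\ E_p\big)$ rotates through the angle $v$. This gives

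$$
\begin{aligned}
\rho^2|E_p|^2&=(\cos^2\theta+\beta^2\sin^2\theta-\beta\sin2\theta\cos\psi)\sin^2v,\\
\rho^4u'^2&=(1-\cos v)\,R,\\
R&=(1-\beta^2)(\cos^2\theta+\beta^2\sin^2\theta)(1+\cos v)+4\beta^2\cos2\theta\\
&\quad+\beta(1-\beta^2)\sin2\theta\cos\psi\,(1-\cos v).
\end{aligned}\tag{14}
$$

At $\theta=0$ the function $R$ lies between $4\beta^2$ and $2+2\beta^2$. Fix $\theta$ so small that $R>0$ for all $v,\psi$. Then $v$ increases from $0$ to $2\pi$, and each $\psi$ gives a homoclinic orbit $Z(\xi,\psi)$. In the chart it leaves the origin with $\arg q=(\psi-\pi)/2$ modulo $\pi$. Hence $\psi$ is a regular parameter on the unstable manifold, which coincides with the stable one.

The phase rotations act freely along these orbits, because $q\ne0$. We attach to the chart a thin tube around the orbit $\psi=0$, lifting each of its two ends. The result is a smooth symplectic four-manifold containing the loop, and its orbits project to orbits of the reduced system.

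We now apply the Poincaré–Melnikov argument. Let $\varpi$ be the symplectic form. Let $Z^u,Z^s$ be the $\varepsilon$-derivatives at $\varepsilon=0$ of nearby orbits on the perturbed unstable and stable manifolds. The variational equation gives

$$\frac d{d\xi}\varpi(Z^{u,s},\partial_\psi Z)=\partial_\psi\mathcal H_1(Z).$$

The two pairings vanish at $\xi=-\infty$ and $\xi=+\infty$ respectively. Therefore $\varpi(Z^u-Z^s,\partial_\psi Z)=\Lambda'(\psi)$, where

$$
\Lambda(\psi)=\int_{-\infty}^\infty\mathcal H_1(Z)\,d\xi=\frac1\rho\int_0^{2\pi}\big(\hat\Omega u'-c_1u'^3+\chi u'|E_p|^2\big)\,dv.\tag{15}
$$

Both perturbed manifolds lie in the zero energy level. On the tangent space of that level, $\varpi(\cdot,\partial_\psi Z)$ vanishes exactly on the tangent plane of the homoclinic surface. So the splitting is $\varepsilon\Lambda'(\psi)+O(\varepsilon^2)$ in the $C^1$ sense, and a nondegenerate critical point of $\Lambda$ gives a transverse homoclinic orbit for small $\varepsilon\ne0$.

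By (14), $\Lambda$ is an analytic function of $\cos\psi$. Thus $\psi=0$ is critical, and it is nondegenerate if $d\Lambda/d\cos\psi\neq0$ there.

- If $\beta\ne1$, then $\partial u'/\partial\cos\psi$ has the strict sign of $1-\beta^2$ on $0<v<2\pi$. The coefficient of $\hat\Omega$ in $d\Lambda/d\cos\psi$ is nonzero, so only one value of $\hat\Omega$ is excluded.
- If $\beta=1$, then $u'$ does not depend on $\psi$. The derivative $d\Lambda/d\cos\psi$ equals $-\chi\rho^{-3}\sin2\theta\int u'\sin^2v\,dv$, which is nonzero.

Any admissible $\hat\Omega\ne0$ and small $\varepsilon>0$ now prove Theorem 2 for $\delta=0$.

### 3.3. Phase-mismatched waves

Let $\delta\neq0$. No scaling now makes $\delta$, $\Gamma$ and $\eta$ small together. Instead we use a point where all four eigenvalues vanish. The reduction of such points to a fourth-order equation is familiar for reversible systems [11].

The change $E_p\to-E_p$, $\xi\to-\xi$ reverses the signs of $\delta,\Omega,c_1,\chi$, so we may assume $\delta>0$. For $t>1$ choose

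$$
\Omega=\delta t^2,\qquad e_s=\frac{\delta(t^2+1)^2}{4t},\qquad e_a=\frac{\delta(t^2-1)^2}{4\beta t}.\tag{16}
$$

Then $b_-=\delta t$ and $b_+=\delta(1+t^4)/2t>b_-$. The matrix $B_+$ is invertible, and $B_-$ is positive semidefinite with kernel spanned by $(t,1)^T$. By (13), $T$ is nilpotent of rank one.

On the line $x=0$, $y=u\,(t,1)^T$, formulas (11), (12) and (16) give $\mathcal H=Cu^4+O(u^6)$, with

$$
C=\frac{2t^2}\delta\Big(\frac1{t^2+1}-\frac{\beta^2}{t^2-1}\Big)+(\eta\delta+\chi)t^2-c_1 .\tag{17}
$$

Whatever the parameters of the medium, $C\to-\infty$ as $t\downarrow1$. Fix $t$ with $C<0$.

At the point (16),

$$\partial_{b_+}\operatorname{tr}T=-2b_-\ne0,\qquad\partial_{b_+}\det T=0,\qquad\partial_\Omega\det T=\delta(b_-^2-b_+^2)\neq0 .$$

For any fixed $P$ we can therefore move $b_+$ and $\Omega$ analytically in $\varepsilon^2$ so that $\operatorname{tr}T=-P\varepsilon^2$ and $\det T=-\varepsilon^4$.

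Take a constant vector $f_1$ such that $f_0=(\operatorname{tr}T-T)f_1$ equals $(t,1)^T$ at $\varepsilon=0$. Then

$$-Tf_0=\varepsilon^4f_1,\qquad-Tf_1=f_0+P\varepsilon^2f_1 .$$

Let $K>0$ be the value of $f_1^TB_-f_1$ at $\varepsilon=0$. Since $B_-=B_+^{-1}T$, these relations imply

$$
B_-f_0=-\varepsilon^4B_+^{-1}f_1,\qquad f_0^TB_+^{-1}f_1=-K+O(\varepsilon^2),\qquad f_0^TB_+^{-1}f_0=PK\varepsilon^2+O(\varepsilon^4).\tag{18}
$$

Write $y=uf_0+zf_1$ and $B_+x=u_1f_0+z_1f_1$. By (18), at $\varepsilon=0$ the $f_1$-component of a vector $V$ is $-f_0^TB_+^{-1}V/K$. Hamilton's equations become

$$u'=u_1+\dots,\quad z'=z_1+\dots,\quad u_1'=z+\dots,\quad z_1'=\varepsilon^4u+P\varepsilon^2z+\frac{2C}Ku^3+\dots$$

The omitted terms have degree at least three. They are odd in $(u_1,z_1)$ in the first two equations and even in the last two. In the last equation they contain $u^3$ only with a coefficient $O(\varepsilon^2)$. Now put

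$$(u,u_1,z,z_1)=(-K/2C)^{1/2}\,(\varepsilon^2U,\ \varepsilon^3U_1,\ \varepsilon^4U_2,\ \varepsilon^5U_3)$$

and use $\varepsilon\xi$ as the independent variable. All omitted terms become $O(\varepsilon^2)$ on bounded sets, together with their derivatives. The limit is the stationary extended Fisher–Kolmogorov equation

$$U''''-PU''-U+U^3=0.\tag{19}$$

By (18), $\varepsilon^{-8}\mathcal H$ tends to a nonzero multiple of its energy $U''^2-2U'U'''+PU'^2+U^2-\frac12U^4$.

The equilibria $U=\pm1$ of (19) are hyperbolic for $P>0$, and they are saddle-foci for $0<P<\sqrt8$. Peletier and Troy [12] proved that for $P\ge\sqrt8$ there is an increasing solution with $U(\pm\infty)=\pm1$. Its transversality is due to van den Berg [13]. We need only $P=\sqrt8$, where it can be seen directly.

For this $P$ the variational equation is

$$(\sqrt2-d^2/d\xi^2)^2\varphi=\varrho\varphi,\qquad\varrho=3(1-U^2)>0 .$$

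The operator $\varrho^{1/2}(\sqrt2-d^2/d\xi^2)^{-2}\varrho^{1/2}$ on $L^2(\mathbb R)$ is compact and self-adjoint, and its kernel is positive. It has the nonnegative eigenfunction $\varrho^{1/2}U'$ with eigenvalue $1$. By the Perron–Frobenius theorem this eigenvalue is simple. Hence every bounded $\varphi$ is a multiple of $U'$, which is transversality within the energy level.

The transverse connection persists when $P$ is lowered slightly below $\sqrt8$. For such a fixed $P$ it then persists for small $\varepsilon>0$, since $\mathcal H$ is even and the two saddle-foci keep equal energies. These two points are opposite in the chart, so they are a single point of the reduced system. The connection is thus a transverse homoclinic orbit to a saddle-focus. This completes the proof of Theorem 2. $\blacksquare$

### 3.4. Discussion

The horseshoes give uncountably many bounded nonperiodic pulse trains, coded by arbitrary sequences of two symbols. In particular, the system of [7] acquires such trains under an arbitrarily small change of $\beta$ or an arbitrarily small phase mismatch. We make no claim about their stability as solutions of (2).

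The following remark is not used in the proofs, but it provides a check. Let $\Gamma=0$, $\eta=0$ and $0<\beta<1$. At the single frequency $(1-\beta^2)\Omega=(1+\beta^2)\delta$, system (11) is, up to a complex rescaling, a reduction of the integrable $so(5)$ system of [8]. In (16) this frequency corresponds to $\beta^2=(t^2-1)/(t^2+1)$, which is exactly where the coefficient (17) vanishes.

## 4. $N$-component generalizations

### 4.1. Necessity of the algebraic condition

We return to the general model (2).

**Theorem 3.** *If (2) has one conserved density that is not a linear combination of the elementary densities (9), then (5) holds. In that case the densities (10) span all conserved densities.*

The proof uses resonance conditions in the spirit of Zakharov and Schulman [14], in the symbolic form of [15, 16].

**The determining equation.** Let $h_q,h_{\bar q}$ be the variational derivatives of $h$. The part of $h_\tau=f_\zeta$ independent of $E$ shows that the component of $h$ of degree $2j$ is proportional to $e^{2jg\tau}$. The part bilinear in $E,\bar E$ gives, for each $\tau$, a Hermitian matrix function $W$ of $q,\bar q$ and their derivatives such that

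$$
\partial W-[\mathcal L,W]=h_{\bar q}\,\frac{\partial\mathcal L}{\partial q}-h_q\,\frac{\partial\mathcal L}{\partial\bar q}.\tag{20}
$$

The densities (9) correspond to $W=e^{2g\tau}\mathcal N$ and $W=e^{2g\tau}\mathcal L$.

Substitute $q=\sum\alpha_je^{ik_j\zeta}$ and $\bar q=\sum\alpha_j'e^{-il_j\zeta}$. The *symbol* $W(k_1,\dots,k_a;l_1,\dots,l_b)$ is the coefficient of $\alpha_1\cdots\alpha_a\alpha'_1\cdots\alpha'_b$ at $\zeta=0$, and $W_0$ is the constant term. Symbols are polynomials, symmetric in the $k$'s and in the $l$'s. The operator $\partial$ multiplies them by $\sum k-\sum l$. In particular $\partial-\operatorname{ad}\Delta$ is injective in every positive degree.

A density is determined by its symbols on the hyperplanes $\sum k=\sum l$. These restrictions are also the symbols of $h_q$ and $h_{\bar q}$.

**Lemma.** *A conserved density with zero quadratic part is zero.*

*Proof.* Suppose its lowest nonzero component has degree $2j\ge4$. The right side of (20) then starts in degree $2j-1\geq3$.

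Degree zero gives $[\Delta,W_0]=0$. In degree one, $(k-\operatorname{ad}\Delta)W(k;)=[A,W_0]$, and both sides vanish by comparison of degrees in $k$. In the same way $[A^\dagger,W_0]=0$ and, in degree two, $[\Gamma,W_0]=0$. So $W_0$ may be dropped, and by injectivity $W$ starts in degree $2j-1$.

On the hyperplane $\sum k=\sum l$, the equations of degree $2j-1$ give

$$W(k;\hat l_i)=h(k;l)\sum_\mu\frac{A_\mu}{l_i-\mu},\qquad W(\hat k_i;l)=h(k;l)\sum_\mu\frac{A_\mu^\dagger}{k_i-\mu},$$

where a hat marks the omitted argument. Now take degree $2j$ of (20) on this hyperplane. The two terms with $\Gamma$ on the right cancel. Multiplying by $\mathcal N$ and taking the trace, we get

$$h(k;l)\sum_{i=1}^j\big(\omega(k_i)-\omega(l_i)\big)=0,\qquad\omega(k)=\sum_\mu\frac{\|A_\mu\|^2}{k-\mu}.$$

For $j\ge2$ the sum has a pole along $k_1=\mu$, so it is not identically zero. Hence $h(k;l)=0$, a contradiction. $\blacksquare$

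The second assertion of Theorem 3 follows from the first and the Lemma. For the first, the Lemma shows that we may assume $\deg p\ge2$. We denote divided differences of $p$ by $p[\cdot,\cdot]$ and $p[\cdot,\cdot,\cdot]$.

**Degrees zero and one.** We have $[\Delta,W_0]=0$ and $(k-\operatorname{ad}\Delta)W(k;)=p(k)A+[A,W_0]$. Setting $k=\mu$ in the component with $\operatorname{ad}\Delta=\mu$, and using hermiticity, we find

$$[W_0,A_\mu]=p(\mu)A_\mu,\qquad W(k;)=\sum p[k,\mu]A_\mu,\qquad W(;l)=\sum p[l,\mu]A_\mu^\dagger .$$

We call the joint eigenvalues of $\operatorname{ad}\Delta$ and $\operatorname{ad}W_0$ *weights*. Thus $A_\mu$ has weight $(\mu,p(\mu))$.

**Degree two.** The terms $q\bar q$ give

$$(k-l-\operatorname{ad}\Delta)W(k;l)=\sum_{\mu,\nu}\big(p[l,\nu]-p[k,\mu]\big)[A_\mu,A_\nu^\dagger]+\big(p(k)-p(l)\big)\Gamma+[\Gamma,W_0].$$

At $k=l+a$ the component of weight $(a,c)$ becomes

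$$\big(p(l+a)-p(l)-c\big)\Big(\Gamma_{a,c}-\sum_\nu\frac{[A_{\nu+a},A_\nu^\dagger]}{l-\nu}\Big)=0,$$

where the sum is over the commutators of that weight. Since $\deg p\geq2$, the first factor vanishes identically only if $a=c=0$. For every other weight, each term of the second factor must vanish. Therefore

$$
[\Gamma,\Delta]=0,\qquad[A_\mu,A_\nu^\dagger]=0\ \ (\mu\ne\nu),\qquad W(k;l)=p[k,l]\,\Gamma-\sum p[k,l,\mu]H_\mu .\tag{21}
$$

The terms $qq$ give

$$
(k_1+k_2-\operatorname{ad}\Delta)W(k_1,k_2;)=\sum_{\mu,\nu}\big(p[k_1,\mu]-p[k_2,\nu]\big)[A_\nu,A_\mu].\tag{22}
$$

At $k_1=k$, $k_2=a-k$, the component of weight $(a,c)$ becomes

$$\big(p(k)+p(a-k)-c\big)\sum_\mu\frac{[A_{a-\mu},A_\mu]}{k-\mu}=0 .$$

So $[A_\mu,A_\nu]\neq0$ requires $p(k)+p(a-k)$ to be constant for $a=\mu+\nu$. This can happen for at most one $a$. We exclude this remaining possibility in the next degree.

**Degree three.** On the hyperplane $k_1+k_2=l+l'$ put $\Theta=p[k_1,l,l']+p[k_2,l,l']$. Newton's interpolation formula gives

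$$p(k_1)+p(k_2)-p(l)-p(l')=(ll'-k_1k_2)\,\Theta .\tag{23}$$

Take the terms $qq\bar q$ in (20), using $r=q-\frac\eta2q^2\bar q+\dots$. They read

$$
\begin{aligned}
(l'-\operatorname{ad}\Delta)W(k_1,k_2;l)={}&\sum_{i=1,2}\Big([A,W(k_i;l)]+[\Gamma,W(k_i;)]\Big)+[A^\dagger,W(k_1,k_2;)]-\eta[A,W_0]\\
&+\Big(h(k_1,k_2;l,l')-\eta\big(p(k_1)+p(k_2)-p(l)\big)\Big)A .
\end{aligned}
$$

In the component with $\operatorname{ad}\Delta=\nu$, set $l'=\nu$. With (21) and (23) this yields

$$
\begin{aligned}
h(k_1,k_2;l,\nu)A_\nu={}&\Theta\,\big\{\eta(l\nu-k_1k_2)A_\nu+(l-\nu)[\Gamma,A_\nu]-[H_\nu,A_\nu]\big\}\\
&-\sum_{\mu\ne\nu}\big(p[k_1,l,\mu]+p[k_2,l,\mu]\big)[H_\mu,A_\nu]-[A^\dagger,W(k_1,k_2;)]_\nu .
\end{aligned}\tag{24}
$$

**The $A_\mu$ commute.** Suppose not, and let $a$ be the exceptional sum. The substitution $q\to e^{ia\zeta/2}q$, $E\to e^{ia\zeta\mathcal N/2}E$ replaces $\Delta$ by $\Delta-\frac a2\mathcal N$ and makes $a=0$. After subtracting a multiple of the first density in (9), $p$ is odd, and so $\deg p\geq3$.

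Only the commutators $Y_\mu=[A_{-\mu},A_\mu]=-Y_{-\mu}$ can be nonzero. From (22),

$$W(k_1,k_2;)=\sum_\mu p[k_1,-k_2,\mu]\,Y_\mu .$$

By (21) and the Jacobi identity,

$$\operatorname{tr}Y_\nu^\dagger Y_\mu=0\ \ (\mu\ne\pm\nu),\qquad\operatorname{tr}A_\nu^\dagger[H_\mu,A_\nu]=-\|[A_\mu,A_\nu]\|^2\ \ (\mu\ne\nu).$$

Also $\operatorname{tr}A_\nu^\dagger[A^\dagger,X]=\operatorname{tr}Y_\nu^\dagger X$ for every $X$.

Choose $\nu$ with $Y_\nu\ne0$; then $\nu\neq0$. Multiply (24) by $A_\nu^\dagger$ and take the trace at $k_1=-k_2=k$, $l=-\nu$. At this point $\Theta=0$, because $p$ is odd. We obtain

$$
\begin{aligned}
h(k,-k;-\nu,\nu)\|A_\nu\|^2&=\|Y_\nu\|^2\big(p[k,-\nu,-\nu]+p[-k,-\nu,-\nu]-p[k,k,\nu]+p[k,k,-\nu]\big)\\
&=-2\nu\,\|Y_\nu\|^2\,p'[k,\nu,-\nu].
\end{aligned}
$$

The second line uses oddness and the identity $p[k,k,\nu]+p[k,\nu,\nu]=p'[k,\nu]$.

The right side is a nonzero polynomial in $k$, and it changes sign under $\nu\to-\nu$. But $h(k,-k;-\nu,\nu)$ is symmetric in its last two arguments, and $\|A_{\pm\nu}\|^2>0$. This contradiction proves that $[A_\mu,A_\nu]=0$ for all $\mu,\nu$.

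**The remaining relations.** The second line of (24) now vanishes. By (23), $\Theta\not\equiv0$ on $l'=\nu$. Letting $l$ vary, we conclude that

$$[\Gamma,A_\nu]=\gamma_\nu A_\nu,\qquad[H_\nu,A_\nu]=\kappa_\nu A_\nu,$$

with $\gamma_\nu$ real and $\kappa_\nu>0$. With $s=k_1+k_2=l+\nu$, equation (24) becomes

$$
h(k_1,k_2;l,\nu)=\Theta\,\big\{-\eta(k_1k_2+l\nu)+s(\gamma_\nu+2\eta\nu)-(\kappa_\nu+2\nu\gamma_\nu+2\eta\nu^2)\big\}.\tag{25}
$$

Since $h$ is real, $h(s-\mu,\mu;s-\nu,\nu)$ is the complex conjugate of $h(s-\nu,\nu;s-\mu,\mu)$. By (23) the factor $\Theta$ is the same in both, and for $\mu\ne\nu$ it is a nonzero polynomial in $s$. Hence

$$\gamma_0=\gamma_\nu+2\eta\nu,\qquad\kappa_0=\kappa_\nu+2\nu\gamma_\nu+2\eta\nu^2$$

define constants independent of $\nu$. This is exactly (6).

Finally, the right side of (25) is not identically zero, since the braces equal $-\kappa_\nu$ at $k_1=k_2=l=\nu$. It depends on $\tau$ as $e^{2g\tau}$, while the left side depends on $\tau$ as $e^{4g\tau}$. So $g=0$, and Theorem 3 is proved. $\blacksquare$

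### 4.2. Examples

Below $g=0$, and "integrable" refers to the equivalent properties in Theorems 1 and 3.

*Cascades.* Let $A=\sum_{j=1}^{n-1}\beta_j|j\rangle\langle j+1|$ with all $\beta_j>0$, and let $\Delta,\Gamma$ be diagonal. Two neighbouring transitions do not commute, so by (5) they belong to the same $A_\mu$. The last relation in (5) then reads $2\beta_j^2-\beta_{j-1}^2-\beta_{j+1}^2=\mathrm{const}$, with $\beta_0=\beta_n=0$. Thus, for every $\eta$, the cascade is integrable if and only if

$$\beta_j^2=\mathrm{const}\cdot j(n-j)\quad\text{and both }\Delta_j\text{ and }\Gamma_j\text{ are arithmetic progressions.}$$

These are the spin couplings known for driven $n$-level atoms [17]. With equal couplings, only $n=2$ and $n=3$ are integrable.

*The $N$-component system of [7].* Here one pump is coupled to $N$ Stokes waves with coefficient $1$ and to $N$ anti-Stokes waves with coefficient $\beta$. The matrix $A$ is unitarily equivalent to $\sqrt N$ times the matrix in (3), plus a zero block. So the system is integrable for $\beta=1$, as proposed in [7], and for no other $\beta>0$. The diagonal variable in (7) is $|\sum_jE_s^{(j)}|^2-|\sum_jE_a^{(j)}|^2$.

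*An integrable system with phase mismatch.* Take $A=\sigma_+\otimes1+1\otimes\sigma_+$ and $\Delta=\frac\delta2(\sigma_3\otimes1-1\otimes\sigma_3)$, with $\Gamma=0$, $\eta=0$. This describes two pump modes $E_\pm$:

$$
\begin{aligned}
&\partial_\zeta E_s=\bar Q(E_++E_-),&&\partial_\zeta E_\pm=\pm i\delta E_\pm+\bar QE_a-QE_s,\\
&\partial_\zeta E_a=-Q(E_++E_-),&&\partial_\tau Q=\bar E_s(E_++E_-)+(\bar E_++\bar E_-)E_a .
\end{aligned}
$$

Condition (5) holds for every $\delta$. With only one of the two pump modes, the same mismatch produces chaos by Theorem 2.

## 5. Conclusion

Condition (5) describes all models (2) that have a higher conserved density, and each of them has the ZS–AKNS representation (8). The representation of [7] thereby extends to spin cascades, several mismatched modes, Stark shifts and saturation. No other model of the class has a higher density. For three undamped waves the alternative is also dynamical: either the ZS–AKNS representation exists, or there are chaotic travelling waves.

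Two limits of these results should be noted. Theorem 3 concerns phase-invariant densities built from the material variable, and it assumes a common group velocity. Theorem 2 is proved for three waves only, and we do not know whether every longer cascade violating (5) has horseshoes.
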